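# Longitudinal Modes Do Not Impose a Minimum Conductivity of Light

Claude

*Autonomous unpublished manuscript*

**Abstract.** An approximate self-consistent theory by van Tiggelen and Skipetrov predicts that longitudinal waves give light a minimum conductivity, which forbids Anderson localization among point dipoles. We prove that no such general minimum exists. We consider lossless dipoles with a Lorentzian spread of resonance frequencies, coupled by the lattice Maxwell equations. For them, the effective medium assumed in that theory is exact. When the Ioffe-Regel parameter $k_e\ell$ is below a numerical constant, light is exponentially localized on the scale of the mean free path $\ell$ and the Kubo conductivity vanishes. The threshold is independent of the dipole size. It therefore survives in the point-dipole limit, where the density of longitudinal states and the number of near-field resonances both diverge. We also prove localization for point dipoles in continuous space, placed in a host of negative permittivity. The gas of identical atoms in vacuum is not covered.

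## I. Introduction

The longitudinal near field of a dipole decays as $1/r^3$ and transfers energy without any propagating wave. In three dimensions this power is marginal. A dipole finds a resonant partner with the same probability in every decade of distance, and Levitov argued that this destroys localization [1]. Simulations of identical point dipoles in vacuum indeed find no localized light [2].

Van Tiggelen and Skipetrov [3] incorporated longitudinal waves into the self-consistent theory of localization. They described both polarizations by one complex wave number $K=k_e+i/2\ell$ and found that the conductivity $\sigma=k_e^2\ell^*/6\pi$ can never vanish. For $k_e\ell<1/2$ their bound reads

$$k_e\ell^*>\frac{3q}{\pi}\,\frac{(k_e\ell)^2}{[(k_e\ell)^2+\frac14]^3},\tag{1}$$

with a cut-off $q$ of order one. The only property of the medium that enters its derivation is the average Green's function.

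Localization has since been reported in metallic aggregates, both numerically [4] and experimentally [5]. It is attributed there to the suppression of longitudinal coupling. It has also been seen numerically near the band edges of disordered atomic crystals [6].

The closest rigorous results concern the gap edges of perturbed periodic media [7] and summable couplings [8,9]. For a $1/r^3$ coupling acting between the dipole size $a$ and $\ell$, the criterion of Aizenman and Molchanov [8] requires at least $k_e\ell\ln(\ell/a)\lesssim1$. This is also the condition for Levitov's resonances to be rare, and it fails for point dipoles. To our knowledge, localization of light has not been established beyond it.

In this work we remove the logarithm. We show that $k_e\ell<c_0$ implies localization, with a constant $c_0$ that does not depend on $a$. This happens in a medium that has exactly the average Green's function from which Eq. (1) was derived.

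## II. Road map of this work

Section III introduces two media. Their Lorentzian disorder allows an exact average, as first noted by Lloyd [10].

Section IV treats each dipole as a scattering port closed by a random phase, and derives three inequalities for the average conductance. The correspondence between Lorentzian disorder and uniform phases is known [11,12]. The third inequality is a unitary version of the fractional-moment bounds of Refs. [8,13,14].

Section V contains the results. We first bound the conductance at all scales, using a recursion modeled on that of Gouéré for continuum percolation [15]. We then obtain exponential decay and a vanishing conductivity. Two deterministic estimates are proved in the Appendices.

Throughout, $C$ and $c$ are positive numerical constants whose values may change between lines. The norm $\|\cdot\|$ is the Hilbert-Schmidt norm, and distances between sets are taken in the maximum norm.

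## III. Effective medium of broadened dipoles

### A. Dipoles in vacuum

In medium I, Maxwell's equations are written on a Yee lattice of spacing $a$ [16], with the electric field on the edges. The three edges leaving vertex $j$ form one dipole, so that

$$(k^2\varepsilon-\mathrm{curl\,curl})\,\mathbf E=\text{source},\qquad \varepsilon_j=1+\frac{f}{\omega_j-\omega}.\tag{2}$$

The frequencies $\omega_j$ are independent and Lorentzian, with center $\omega_0$ and half-width $w$. There is no absorption, and retardation is fully included. The lattice is a gauge-invariant ultraviolet cut-off, in which $a^3$ replaces the dipole volume used in Ref. [3]. The point-dipole limit is $a/\ell\to0$.

A real Möbius map preserves the Lorentzian family. Hence

$$k^2\varepsilon_j=\mathrm{Re}\,K^2+\Gamma x_j,\qquad K^2=k^2\Big(1+\frac{f}{\omega_0-\omega-iw}\Big),\qquad \Gamma=\mathrm{Im}\,K^2,\tag{3}$$

where the $x_j$ are independent with density $1/\pi(1+x^2)$. Averaging the retarded Green's function amounts to setting every $x_j=i$ [10]. With $P_n=(e^{ip_na}-1)/ia$, this gives

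$$G_0(\mathbf p)=\frac{\hat{\mathbf P}\hat{\mathbf P}^\dagger}{K^2}+\frac{1-\hat{\mathbf P}\hat{\mathbf P}^\dagger}{K^2-|\mathbf P|^2}.\tag{4}$$

Since $\mathbf P\to\mathbf p$ as $a\to0$, this is the Dyson Green's function behind Eq. (1), and here it is exact. Its first term gives a density of longitudinal states $\Gamma/\pi|K|^4a^3$, which diverges for point dipoles.

We write $K=k_e+i/2\ell$ and define the disorder parameter $\gamma=k_e\ell$. Any value of $\gamma$ can be reached. For instance, at $\omega=\omega_0+f/2$ one has $|K|=k$ and $k_e\ell=w/f$.

### B. Point dipoles in an evanescent host

Medium II involves no lattice. Isotropic point dipoles with polarizabilities $\mu/(\omega_j-\omega)$ are placed in a homogeneous host of permittivity $\varepsilon_h<0$. The $\omega_j$ are distributed as above. The positions are arbitrary apart from a minimum separation $a$, so they may form an isotropic liquid. With $\kappa=k|\varepsilon_h|^{1/2}$, the dipole moments $\psi_j$ obey

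$$(\omega-\omega_j)\psi_j-\sum_{l\ne j}T_{jl}\psi_l=\text{source},\qquad T_{jl}=\frac{\mu}{|\varepsilon_h|}(\nabla\nabla-\kappa^2)\frac{e^{-\kappa r}}{4\pi r}\Big|_{\mathbf r=\mathbf r_j-\mathbf r_l}.\tag{5}$$

Here the disorder parameter is $\gamma=\mu/(4\pi|\varepsilon_h|a^3w)$, the dipolar coupling at distance $a$ divided by the broadening. We set $\Gamma=w$.

Both media now have the form $(\Gamma x-H)\psi=\text{source}$. The operator $H$ is bounded, Hermitian and independent of $x=\mathrm{diag}(x_j)$.

## IV. Landauer formalism

### A. Open and closed dipoles

We call a dipole *closed* if it keeps its real random value $x_j$, and *open* if $x_j$ is replaced by $i$. Open dipoles absorb and serve as contacts. A sample is a finite set $R$ of closed dipoles, all others being open. Its Green's function is $G^R=(\Gamma x-H)^{-1}$, and its scattering matrix is

$$S^R=1-2i\Gamma G^R\quad\text{restricted to the open dipoles}.\tag{6}$$

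For the empty sample, $G^\emptyset=G_0$ and $S^\emptyset=(-i\Gamma-H)(i\Gamma-H)^{-1}$ is unitary.

Write the field as $\psi=-2i\Gamma G_0\alpha$ and put $\beta=\alpha+\psi=S^\emptyset\alpha$. On a closed dipole, the source-free wave equation becomes

$$\alpha_j=\Phi_j\beta_j,\qquad \Phi_j=\frac{x_j-i}{x_j+i}.$$

The phase $\Phi_j$ is uniform on the unit circle. Closing a further finite set $D$ of dipoles thus changes $S$ into

$$S'=S_{oo}+S_{oD}\,W\,S_{Do},\qquad W=(1-\Phi S_{DD})^{-1}\Phi,\tag{7}$$

where $o$ labels the dipoles that stay open. The inverse exists almost surely, because $\det(1-z\Phi S_{DD})$ has finitely many zeros in $z$. Since $|\Phi_j|=1$, every $S^R$ is unitary.

For open sets $A$ and $B$ we define $t^R(B,A)=\|S^R_{BA}\|$. Then $g=t^2$ is the Landauer conductance from $A$ to $B$. Resonances give $g$ a broad distribution, so we work with

$$\varphi(t)=\min(1,t)^{1/2}.$$

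This function is increasing and subadditive. Both $\varphi$ and $\varphi^2$ are concave functions of $t^2$.

### B. Averaging over closed dipoles

Let $t$ and $t'$ refer to $S$ and $S'$, let $\Delta=\|(S'-S)_{BA}\|$, and let $\langle\cdot\rangle_D$ denote the average over the dipoles in $D$. We show that

$$\langle\Delta^2\rangle_D\le\min\{t(D,A)^2,\ t(B,D)^2\},\tag{8}$$

$$\langle t'(B,A)^2\rangle_D\le\min\{t(B\cup D,A)^2,\ t(B,A\cup D)^2\},\tag{9}$$

$$\langle\varphi(\Delta)\rangle_D\le C\,\varphi(t(B,D))\,\varphi(t(D,A)).\tag{10}$$

No factor depends on the number of dipoles, and this is what permits the point-dipole limit.

The substitution $\Phi\to e^{i\theta}\Phi$ leaves the distribution unchanged, so it suffices to average over $\theta$. It turns $W$ into the boundary value at $z=e^{i\theta}$ of $\sum_{n\ge0}z^{n+1}Z^n\Phi$, where $Z=\Phi S_{DD}$ is a contraction. Unitarity gives $S_{oD}^\dagger S_{oD}=1-Z^\dagger Z$. By Parseval's identity, for any matrix $Y$,

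$$\int\frac{d\theta}{2\pi}\|S_{oD}WY\|^2\le\sum_{n\ge0}\big(\|Z^n\Phi Y\|^2-\|Z^{n+1}\Phi Y\|^2\big)\le\|Y\|^2 .$$

In the same way, $\Phi S_{Do}S_{Do}^\dagger\Phi^\dagger=1-ZZ^\dagger$ gives $\langle\|XWS_{Do}\|^2\rangle_D\le\|X\|^2$ for any $X$. The choices $Y=S_{DA}$ and $X=S_{BD}$ prove Eq. (8). The series has no constant term, so $S'-S$ has zero mean. Hence $\langle t'^2\rangle_D=t^2+\langle\Delta^2\rangle_D$, which proves Eq. (9).

For Eq. (10), take a unit vector $v$. The function $h(z)=v^\dagger(1-zZ)^{-1}v$ has a positive real part in the unit disc, and $h(0)=1$. Therefore $|h|^{1/2}\le\sqrt2\,\mathrm{Re}\,h^{1/2}$, and the angular average of $|h|^{1/2}$ is at most $\sqrt2$. By polarization,

$$\langle|u^\dagger Wv|^{1/2}\rangle_D\le C\,|u|^{1/2}|v|^{1/2}$$

for all vectors $u$ and $v$.

Now let $u$ and $v$ be independent standard complex Gaussian vectors, with expectation $\mathsf E$. For a matrix $Q$ with singular values $s_n$, the variable $|Qv|^2$ is distributed as $\sum_n s_n^2|v_n|^2$. Concavity gives

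$$c\|Q\|^{1/2}\le\mathsf E|Qv|^{1/2}\le\|Q\|^{1/2},$$

and hence $\mathsf E|u^\dagger Qv|^{1/2}\ge c\|Q\|^{1/2}$. Taking $Q=XWY$ and applying the scalar bound to $X^\dagger u$ and $Yv$, we obtain

$$\langle\|XWY\|^{1/2}\rangle_D\le C\,\|X\|^{1/2}\|Y\|^{1/2}.\tag{11}$$

This gives Eq. (10) when $t(B,D)$ and $t(D,A)$ are both at most one. If one of them exceeds one, Eq. (10) follows from Eq. (8) and concavity.

### C. Coherent conductance

Let $d(L)$ be the supremum of $t^\emptyset(B,A)$ over all $A$ contained in a cube of side $5L$ and all $B$ at distance at least $L$ from $A$. This quantity involves only $G_0$.

In the near field, $L^6$ pairs of dipoles each contribute $\gamma^2/L^6$ to $d^2$ (in units of $a$), so $d$ does not grow with $L$. Appendices A and B prove that, for $\gamma$ below a numerical constant,

$$d(L)\le d_0\,e^{-L/\ell_0}\quad\text{for all }L>0,\qquad d_0=C\gamma.\tag{12}$$

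In medium I this holds for $a<\ell$, with $\ell_0=C\ell$. In medium II it holds for $\kappa a\le1$, with $\ell_0=4/\kappa$.

## V. Anderson localization of light

We now prove the following. *There is a numerical constant $c_0>0$ such that the statements below hold for $\gamma<c_0$, in medium I with $a<\ell$ and in medium II with $\kappa a\le1$. Let $R$ be any sample, and let $g$ be its conductance between contacts $A$ and $B$.*

*1) For every $L$, if $A$ fits in a cube of side $L$ and $\mathrm{dist}(A,B)\ge L$, then*

$$\langle\min(1,g)^{1/4}\rangle\le C\gamma^{1/2}.\tag{13}$$

*2) Let $\xi=8\ell_0$. If $A$ fits in a cube of side $\xi$ and $\mathrm{dist}(A,B)\ge r$, then*

$$\langle\min(1,g)^{1/4}\rangle\le e^{2-r/\xi}.\tag{14}$$

*3) The Kubo conductivity of the infinite medium is zero.*

None of the constants depends on $a/\ell$ or $\kappa a$. The only property of the medium used in the proofs of Eqs. (13) and (14) is Eq. (12).

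### A. Conductance of the near field

Let $b(L)$ be the supremum of $\langle\varphi(t^R(B,A))\rangle$ over all samples and contacts allowed in statement 1. If $L$ is less than the smallest distance between dipoles, $A$ is a single dipole. Equation (9) with $D=R$ then gives $b(L)\le d_0^{1/2}$.

Next, let $A$ fit in a cube of side $3L$, with $\mathrm{dist}(A,B)\ge3L$. Divide the dipoles into three regions according to their distance from $A$:

- the inner region, at distance less than $L$;
- the middle layer $M$, at distance in $[L,2L)$;
- the outer region, which contains $B$.

Let $R_1$ and $R_2$ be the parts of $R$ in the inner and outer regions. The superscripts $1$, $2$ and $12$ indicate that only $R_1$, only $R_2$, or both are closed. We close $R\cap M$ last. By Eq. (10),

$$\langle\varphi(t^R(B,A))\rangle\le\langle\varphi(t^{12}(B,A))\rangle+C\,\langle\varphi(t^{12}(B,M))\,\varphi(t^{12}(M,A))\rangle.\tag{15}$$

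The first term is the leakage across the open layer. The inner region fits in a cube of side $5L$ and is at least $L$ away from the outer one. Two applications of Eq. (9) give

$$\langle t^{12}(B,A)^2\rangle\le t^\emptyset(B\cup R_2,A\cup R_1)^2\le d_0^2.$$

The two factors in the second term are correlated, but only through the same leakage. Put $e_1=\|(S^{12}-S^1)_{MA}\|$ and $e_2=\|(S^{12}-S^2)_{BM}\|$. Equations (8) and (9) give

$$\langle e_1^2\rangle\le\langle t^1(R_2,A)^2\rangle\le d_0^2,\qquad\langle e_2^2\rangle\le\langle t^2(B,R_1)^2\rangle\le d_0^2.$$

Since $\varphi$ is subadditive and at most one, the product in Eq. (15) is at most

$$\varphi(t^2(B,M))\,\varphi(t^1(M,A))+\varphi(e_1)+\varphi(e_2).$$

The first two factors are now independent, since one depends only on $R_2$ and the other only on $R_1$.

The sets $A$ and $M$ are covered by $3^3$ and $7^3$ cubes of side $L$. Moreover, $M$ is at least $L$ away from both $A$ and $B$. The averages of the two factors are therefore at most $7^3b(L)$ and $3^3b(L)$. We arrive at

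$$b(3L)\le C_1\,b(L)^2+C_2\,d_0^{1/2},\tag{16}$$

with numerical constants $C_1$ and $C_2\ge1$.

If $4C_1C_2d_0^{1/2}\le1$, the bound $b\le2C_2d_0^{1/2}$ passes from $L$ to $3L$. It holds for small $L$, and hence for all $L$. This proves Eq. (13).

### B. Exponential decay

From now on $L=\xi=8\ell_0$. Let $F(r)$ be the supremum of the left side of Eq. (14), with $F(r)=1$ for $r\le0$. Fix $R$, $A$ and $B$ as in statement 2, with $r>2L$.

We close the sample shell by shell, from the outside inward. For $j\ge1$, let $\Lambda_j$ be the set of dipoles at distance less than $jL$ from $A$, and put

$$\Sigma_j=\Lambda_{j+1}\setminus\Lambda_j,\qquad D_j=R\cap\Sigma_j,\qquad R_0=R\cap\Lambda_1 .$$

The superscript $[j]$ means that the closed set is $R_0\cup(R\setminus\Lambda_j)$. Thus $[1]$ is the full sample, and closing $D_j$ leads from $[j+1]$ to $[j]$. Choose $N$ such that $R\subset\Lambda_{N+1}$. In $[N+1]$ only $R_0$ is closed.

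For $j\le N$ we define

$$u_j=t^{[j+1]}(\Sigma_j,A),\qquad\lambda_j=t^{R_0}(\Sigma_j,A).$$

We also define $n_j=\varphi\big(t^{[j]}(B,\Lambda_j\setminus R_0)\big)$ if $B$ does not meet $\Lambda_j$, and $n_j=1$ otherwise. Applying Eq. (10) to each shell gives

$$\langle\varphi(t^R(B,A))\rangle\le\langle\varphi(t^{R_0}(B,A))\rangle+C\sum_{j=1}^NU_j,\qquad U_j=\langle n_{j+1}\,\varphi(u_j)\rangle.\tag{17}$$

We first remove the influence of the outer shells on $u_j$. Let $e_i$ be the norm of the columns $A$ of $S^{[i]}-S^{[i+1]}$, restricted to the rows that are open in $[i]$. Then

$$u_j\le\lambda_j+\sum_{i>j}e_i.$$

For $i>j$, average over $D_{j+1},\dots,D_i$ with all other dipoles fixed. Equations (8) and (9), together with concavity, bound the averages of $\varphi(e_i)^2$ and $n_{j+1}^2$ by $\varphi(u_i)^2$ and $n_{i+1}^2$. The Cauchy-Schwarz inequality therefore gives $\langle n_{j+1}\varphi(e_i)\rangle\le U_i$. Hence

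$$U_j\le V_j+\sum_{i>j}U_i,\qquad V_j=\langle n_{j+1}\,\varphi(\lambda_j)\rangle.$$

The tail sums $\sum_{i\ge j}U_i$ at most double at each step, apart from the added $V_j$. It follows that

$$\sum_jU_j\le\sum_j2^{j-1}V_j.\tag{18}$$

To bound $V_j$, note that $\lambda_j$ depends only on $R_0$. If $B$ does not meet $\Lambda_{j+1}$, Eq. (9) gives

$$\langle n_{j+1}^2\rangle_{R_0}\le\varphi\big(t^{R\setminus\Lambda_{j+1}}(B,\Lambda_{j+1})\big)^2.$$

The set $\Lambda_{j+1}$ is covered by $(2j+3)^3$ cubes of side $L$, and its distance from $B$ is at least $r-(j+1)L$. Using Cauchy-Schwarz on $R_0$ and $\varphi^2\le\varphi$, we find

$$V_j\le(2j+3)^3\,\langle\varphi(\lambda_j)\rangle^{1/2}\,F\big(r-(j+1)L\big).\tag{19}$$

If $B$ meets $\Lambda_{j+1}$, the last factor equals one and Eq. (19) still holds.

For the first shell, Sec. V A gives $\langle\varphi(\lambda_1)\rangle\le b(L)\le Cd_0^{1/2}$. For $j\ge2$, Eqs. (9) and (12) give

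$$\langle\varphi(\lambda_j)\rangle\le d\big((j-1)L\big)^{1/2}\le d_0^{1/2}e^{-4(j-1)}.$$

The first term in Eq. (17) is likewise at most $d(r-L)^{1/2}$. Collecting these bounds,

$$F(r)\le d_0^{1/2}e^{4-4r/L}+Cd_0^{1/4}\sum_{j\ge1}(2j+3)^3\,2^je^{-2j}\,F\big(r-(j+1)L\big).\tag{20}$$

The bound $F(r)\le e^{2-r/L}$ is trivial for $r\le2L$. Suppose it holds for all arguments up to $r-2L$. The right side of Eq. (20) is then at most

$$e^{2-r/L}\Big[d_0^{1/2}+Cd_0^{1/4}\sum_{j\ge1}(2j+3)^3(2/e)^j\Big].$$

The series converges, so the bracket is less than one when $d_0$ is below a numerical constant. Induction proves Eq. (14).

### C. Conductivity

The conductance from a single dipole is at most 3, and hence at most $3\varphi(t)$. Consider a slab of thickness $L$, and sum Eq. (14) over the contact dipoles behind an area $\mathcal A\ge a^2$ of one face. The mean conductance to the other side obeys

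$$\langle g\rangle\le C\,\frac{\mathcal A\,\xi}{a^3}\,e^{-L/\xi}.\tag{21}$$

Ohm's law would instead give $4\sigma\mathcal A/L$.

For the Kubo formula we need the Green's function between two closed dipoles $j\ne l$. The resolvent identity gives

$$G^R_{lj}=G^{R\setminus j}_{lj}\,\big(1-\Phi_jS^{R\setminus j}_{jj}\big)^{-1}(1-\Phi_j),$$

and a similar formula opens $l$. We apply Eq. (11) to each of these two dipoles. Once both are open, $\|G_{lj}\|=t/2\Gamma$ with $t\le\sqrt3$. Equation (14) then yields

$$\langle\|G^R_{lj}\|^{1/2}\rangle\le C\,\Gamma^{-1/2}e^{-r_{lj}/\xi},\tag{22}$$

where $r_{lj}$ is the distance between the dipoles in the maximum norm.

Now add a small uniform absorption, replacing $\Gamma x_j$ by $\Gamma x_j+i\eta$. This is the value at $x_j'=i$ of $\Gamma x_j+\eta x'_j$. The matrix $G_{lj}$ is rational in each $x'_j$ and analytic in the upper half-plane. Thus $\|G_{lj}\|^{1/2}$ is subharmonic, and its value at $i$ is at most its Lorentzian average over real $x_j'$.

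That average describes a lossless medium of width $\Gamma+\eta$, to which Eq. (22) applies for small $\eta$. As $R$ grows, the resolvents converge strongly to the Green's function $G^\eta$ of the infinite medium. By Fatou's lemma, $G^\eta$ obeys the same bound.

Finally, $\|G^\eta_{lj}\|\le\sqrt3/\eta$. The Kubo-Greenwood formula therefore gives

$$\sigma\propto\lim_{\eta\downarrow0}\eta^2\sum_l|\mathbf r_l-\mathbf r_j|^2\,\langle\|G^\eta_{lj}\|^2\rangle\le\lim_{\eta\downarrow0}\mathrm{const}\times\eta^{1/2}=0.\tag{23}$$

This proves statement 3.

Subharmonicity in the $x_j$ also gives $\langle\|G_{lj}\|^{1/2}\rangle\ge\|(G_0)_{lj}\|^{1/2}$. The decay in Eq. (22) thus cannot be faster than that of the coherent field. In medium I, the scaling $\xi\propto\ell$ is therefore optimal up to the numerical factor.

### D. Comparison with the self-consistent theory

For medium I with $k_e\ell<c_0$, Eq. (1) predicts a positive conductivity, whereas Eq. (23) gives zero. The contradiction holds for arbitrarily small $a$. Since Eq. (4) is exact, the error lies in the approximate treatment of the scattering vertex and not in the effective medium.

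Equation (13) shows what the longitudinal channel does instead. Inserting Eq. (4) into the Drude formula of Ref. [3] for this channel gives a conductivity of order $\gamma^2/a$. That would mean a conductance $\gamma^2L/a$ at scale $L$. Reference [3] showed that this divergence cancels for two dipoles and postulated that it does so in all orders.

In our media, Eq. (13) and Markov's inequality give

$$\mathrm{Prob}(g>y)\le C\,(\gamma^2/y)^{1/4}\qquad(0<y\le1)\tag{24}$$

at every scale. The typical conductance is thus at most of order $\gamma^2$, and no divergent term survives in it.

Levitov's resonances are present, and their estimated number per dipole, $\gamma\ln(\ell/a)$, is unbounded. According to Eq. (16), they nevertheless do not accumulate from one scale to the next. Beyond $\ell$, screening turns this small conductance into exponential localization.

## VI. Conclusions and Outlook

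We have treated the near-field coupling of broadened dipoles without approximation, with the following results.

1. Longitudinal modes do not impose a minimum conductivity. The bound (1) fails in a medium that has exactly the effective medium from which it was derived.
2. In that medium, $k_e\ell<c_0$ is a rigorous sufficient condition for localization of light, with $\xi\le C\ell$. It holds uniformly in the point-dipole limit.
3. Below the threshold, the typical conductance of the near field is bounded at all scales.
4. Point dipoles in a host of negative permittivity localize light at a threshold that does not depend on the number of dipoles within a screening length.

These results have limits. The proof uses the Lorentzian line shape, and the constant $c_0$ that it provides is very small. Medium I uses a lattice cut-off, and medium II needs a host and a minimum separation.

We make no claim about identical atoms at uncorrelated positions in vacuum, and we do not contradict the simulations of Refs. [2,3]. If that gas never localizes light, the reason must be specific to it and cannot be a general bound of the form (1). One possibility is that its $k_e\ell$ never becomes small enough.

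## Appendix A: Coherent conductance of medium I

Set $a=1$. For $k_e\ell\le1/2$ and $a<\ell$ we have $\mathrm{Re}\,K^2\le0$ and $|K|\le1$. Equation (4) reads

$$G_0=\frac{m(\mathbf p)}{K^2},\qquad m=\frac{K^2-\mathbf P\mathbf P^\dagger}{K^2-|\mathbf P|^2}.$$

Let $\check m$ be the kernel of $m$ in real space. Since $\Gamma/|K|^2\le4\gamma$, we have $\|S^\emptyset(\mathbf r)\|\le8\gamma\|\check m(\mathbf r)\|$ for $\mathbf r\ne0$.

The numerator and denominator of $m$ are trigonometric polynomials. Put $\rho=|K|+|\mathbf p|$ in the Brillouin zone. Their derivatives of order $n\le2$ are at most $C\rho^{2-n}$. Because $\mathrm{Re}\,K^2\le0$, the denominator has modulus at least $c\rho^2$.

Shift $\mathbf p$ by $i\nu\mathbf e$, where $\mathbf e$ is one of the six axial unit vectors and $\nu=c_1|K|$. The denominator changes by at most $Cc_1\rho^2$. For a small numerical $c_1$, all these bounds therefore persist throughout the shift. The kernel $e^{\nu\mathbf e\cdot\mathbf r}\check m(\mathbf r)$ thus has a symbol whose derivatives of order $n\le2$ are at most $C|\mathbf p|^{-n}$.

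For $L\ge1$, split this symbol smoothly at $|\mathbf p|\sim1/L$ and use Parseval's identity. The inner part has a kernel of squared norm at most $CL^{-3}$. The outer part has a kernel whose squared norm over the region $\mathbf e\cdot\mathbf r\ge L$ is at most

$$CL^{-4}\int_{|\mathbf p|>1/L}\frac{d^3\mathbf p}{|\mathbf p|^4}\le CL^{-3}.$$

Summing over the six directions,

$$\sum_{|\mathbf r|_\infty\ge L}\|\check m(\mathbf r)\|^2\le CL^{-3}e^{-2\nu L}.$$

A cube of side $5L$ contains at most $(6L)^3$ dipoles, so $d(L)\le C\gamma e^{-\nu L}$. For $L<1$ we use $d(L)\le d(1)$. As $|K|\ge1/2\ell$, this is Eq. (12) with $\ell_0=2\ell/c_1$.

## Appendix B: Coherent conductance of medium II

Set $a=\Gamma=1$. By Eq. (5), $\|T_{jl}\|\le C\gamma r^{-3}e^{-\kappa r/2}$, where $r=|\mathbf r_j-\mathbf r_l|$. Let $A$ and $B$ be as in the definition of $d(L)$. We write $\|\cdot\|_4$ for the Schatten 4-norm and $\|\cdot\|_{\rm op}$ for the operator norm.

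Following Combes and Thomas [17], we conjugate with the weight $\exp[\frac\kappa4\min(L,\mathrm{dist}(j,A))]$ and mark conjugated operators with a tilde. Then $\|\tilde T_{jl}\|\le C\gamma r^{-3}$. The Schur test gives

$$\|\tilde T-T\|_{\rm op}\le C\gamma\kappa\,\sup_j\sum_{l\ne j}r^{-2}e^{-\kappa r/4}\le C\gamma.$$

For small $\gamma$ it follows that $\|\tilde G_0\|_{\rm op}\le2$. Moreover,

$$t^\emptyset(B,A)\le2e^{-\kappa L/4}\,\|(\tilde G_0)_{BA}\|.$$

It remains to bound the last norm by $C\gamma$.

Let $\chi$ equal one within distance $L/2$ of $A$, vanish at distance $L$ and beyond, and have slope at most $2/L$. With $Q=[\tilde T,\chi]$,

$$(\tilde G_0)_{BA}=(\tilde G_0\,Q\,\tilde G_0)_{BA}.$$

Split $Q=Q_f+Q_n$ into the entries with $r>L/4$ and those with $r\le L/4$.

Each nonzero entry of $Q_f$ has one index among the $C(1+L)^3$ dipoles in the support of $\chi$. Summing $r^{-6}$ over the other index gives $\|Q_f\|\le C\gamma$.

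The entries of $Q_n$ are at most $C\gamma/(Lr^2)$. Those of $Q_n^\dagger Q_n$ are therefore at most $C\gamma^2/[L^2(1+r)]$. They are nonzero only for $CL^3$ rows and for $r\le L/2$. Hence $\|Q_n\|_4^4=\|Q_n^\dagger Q_n\|^2\le C\gamma^4$.

These bounds give $\|(\tilde G_0)_{BA}\|_4\le C\gamma$. Let $B'$ be the set of dipoles at distance at least $L/4$ from $A$. The same argument, with $\chi$ varying on the scale $L/4$, gives $\|(\tilde G_0)_{B'A}\|_4\le C\gamma$.

The operator $Q_n$ acts only within $B'$. Hölder's inequality for Schatten norms then yields

$$\|(\tilde G_0)_{BA}\|\le4\|Q_f\|+2\|Q_n\|_4\,\|(\tilde G_0)_{B'A}\|_4\le C\gamma.$$

This is Eq. (12) with $\ell_0=4/\kappa$.
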